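# Global convergence to the critical front in an FKPP model of branching morphogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the system $A_t=A_{zz}+A(1-A-I)$, $I_t=dI_{zz}+A(r+A+I)$, which has no comparison principle. Kreten proved that its critical front is stable under small perturbations, for $0<d<\min\{1,2/(1+r)\}$ and under an unproved spectral assumption. For all $0\le d\le1$ and $r\ge0$, we prove that the critical front is unique and spectrally stable. Localized perturbations of arbitrary size decay at rate $t^{-3/2}$. Every solution with steep initial data converges to the front, with Bramson's delay $\frac32\log t$.

## 1. Introduction and results

Hannezo et al. [9] modelled the growth of branched organs by active particles $A$ and inactive particles $I$:
$$A_t=A_{zz}+A-A(A+I),\qquad I_t=dI_{zz}+rA+A(A+I),\qquad z\in\mathbb R. \tag{1.1}$$
Their model is the case $d=0$. Throughout, the data $A_0,I_0$ are nonnegative, bounded and uniformly continuous. The solution is then global, nonnegative and bounded on finite time intervals. Since $A(1-A)\le1-A$,
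$$A\le 1+\|A_0\|_\infty e^{-t}. \tag{1.2}$$
A *critical front* is a bounded nonnegative solution $(a,i)(x)$, $x=z-2t$, with $a\not\equiv0$ and $(a,i)(+\infty)=0$. We write $\langle x\rangle=1+|x|$.

### Previous results

Kreten classified the traveling waves for $d=0$ in [10], and constructed critical fronts for $0<d<\min\{1,2/(1+r)\}$ in [11].

Let $w>0$ be smooth, with $w=e^{-x}$ for $x\ge1$ and $w=e^{-\alpha x}$ for $x\le-1$, where $0<\alpha<1$. Put $\tilde A=A-a$ and $\tilde I=I-i$ in the moving frame. Theorem 1.2 of [11], which builds on Faye and Holzer [7], is the following statement.

> **(S)** For all $C_*,\mu_0,\varepsilon>0$ there is $\delta>0$ with the following property. Suppose $|\tilde A_0|\le C_*e^{\mu_0x}$ and $|\tilde I_0|\le\delta$ for $x\le0$. Suppose also that $(\tilde A_0,\tilde I_0)/w\in H^2$ has norm at most $\delta$ in $L^\infty$ and in $L^1(\langle x\rangle dx)$. Then $|\tilde A|+|\tilde I|\le\varepsilon\langle x\rangle w(x)(1+t)^{-3/2}$.

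It is proved in the above parameter range, *assuming* that the weighted linearization has no eigenvalues in a sector containing $\{\operatorname{Re}\lambda\ge0\}$. This assumption is only checked numerically. Spectral stability, the case $d=0$ and global convergence are left open in [11]. To my knowledge, (S) is the best previous stability result for (1.1).

For the scalar FKPP equation, convergence from steep data with a logarithmic delay is due to Bramson [5]; see [8, 13] for PDE proofs. Without a comparison principle, Bouin, Henderson and Ryzhik [4] obtained the delay for the nonlocal FKPP equation, but not convergence to a profile.

Avery and Scheel [2] proved general front selection theorems, which Avery [1] extended to systems. These are local results and assume spectral stability. The theorem of [1] also requires a strictly stable state in the wake, which (1.1) does not have.

### New results

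From now on, **$0\le d\le1$ and $r\ge0$ are arbitrary**.

**Theorem 1 (the front).** *There is a critical front, and it is unique up to translation. We normalize it by $a(x)=(x+O(1))e^{-x}$ as $x\to+\infty$. The function $i$ is decreasing, and*
$$0<a<\frac1{2(1+r)},\qquad 2-\frac d4\le i(-\infty)\le2 .$$
*If $\operatorname{Re}\lambda\ge0$, the linearization about the front has no nonzero solution $e^{\lambda t}(\tilde a,\tilde i)(x)$ with $e^x(\tilde a,\tilde i)$ bounded.*

Since $e^xw$ is bounded, this excludes all eigenvalues with $\operatorname{Re}\lambda\ge0$ in the spaces of [11]. It also excludes a resonance at $\lambda=0$.

**Theorem 2 (stability without smallness).** *Let $u_0=e^x(A_0-a)$ and $v_0=e^x(I_0-i)$, and suppose that*
$$N:=\|u_0\|_\infty+\|\langle x\rangle u_0\|_{L^1}+\|v_0\|_\infty<\infty .$$
*Then there is $C$ such that, for all $t\ge0$ and $x\in\mathbb R$,*
$$|A(t,x+2t)-a(x)|+|I(t,x+2t)-i(x)|\le C\langle x\rangle e^{-x}(1+t)^{-3/2}.$$
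*For each $A_*$ there are $\delta_0,C_0>0$ such that one may take $C=C_0N$ whenever $\|A_0\|_\infty\le A_*$ and $N\le\delta_0$.*

**Corollary 3.** *Statement (S) holds for all $0\le d\le1$ and $r\ge0$, with no spectral assumption.*

The main result concerns data that need not resemble the front.

**Theorem 4 (global convergence).** *Let $A_0\not\equiv0$ and $A_0+I_0\le Ce^{-\mu z}$ for some $\mu>1$. Put $m(t)=2t-\frac32\log(1+t)$.*

*(a) There is $x_\infty\in\mathbb R$ such that, for every $L_0$,*
$$\lim_{t\to\infty}\ \sup_{z\ge m(t)-L_0}\big|(A,I)(t,z)-(a,i)(z-m(t)-x_\infty)\big|=0 .$$

*(b) Suppose moreover that $A_0+I_0\le Ce^{-\mu|z|}$. Then $I$ is bounded on $[0,\infty)\times\mathbb R$, and the convergence of $A$ is uniform on $z\ge0$. If $d>0$, so is the convergence of $I$. If $d=0$, then $I(t,z)$ increases to a limit $I_\infty(z)$, and $I_\infty(z)\to2$ as $|z|\to\infty$.*

Part (b) proves the behavior seen in the simulation in [11, Figure 1]: a heap of active particles splits into two critical fronts, which leave inactive particles of density $2$ behind. We do not treat $d>1$, and we give no rate in Theorem 4.

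### Method

The core of the paper is a Liouville theorem for entire solutions (Section 5). For small $r$ it follows from a weighted $L^1$ contraction whose coefficients may depend on the solution (Section 4). For larger $r$ we bound the solution below by a convex envelope and show that its oscillation in time vanishes.

Deducing convergence from a Liouville theorem follows the scalar strategy of [3, 8]. The comparison with a Dirichlet heat equation is inspired by [8, 13]. The kernel comparison (2.4) is a device of Martin and Pierre [12]. Identity (3.3) is a local version of a computation in [10, 11].

## 2. Preliminaries

Set
$$\sigma=\frac1{1+r},\qquad g=\frac r{2-d}.$$
In the frame $x=z-2t$, the functions $p=e^xA$ and $j=e^xI$ solve
$$p_t=p_{xx}-(A+I)p,\qquad j_t+Lj=(r+A+I)p,\qquad L=-d\partial_x^2-2(1-d)\partial_x+2-d. \tag{2.1}$$
In Sections 3–6, $A$ and $I$ are regarded as functions of $(t,x)$.

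Let $H(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, with $H(0)=\delta$. Then
$$e^{-tL}f(x)=e^{-(2-d)t}(H(dt)*f)(x+2(1-d)t).$$
The positive operator $K=\int_0^\infty e^{-tL}dt=L^{-1}$ is
$$Kf(x)=\tfrac12\int e^{-y}\min\{1,e^{2y/d}\}f(x+y)\,dy, \tag{2.2}$$
where the minimum means $\mathbf 1_{y>0}$ if $d=0$. We have $K1=1/(2-d)$, and $Ke^{-x}=e^{-x}/(4(1-d))$ if $d<1$.

Since $d\le1$, Jensen's inequality applied to $e^{-tL}$ gives
$$Kf\ge \frac f{2-d}\quad\text{for convex nondecreasing } f\ge0. \tag{2.3}$$
For $d>0$, completing the square gives
$$e^{-(2-d)t}H(dt,y-2(1-d)t)=d^{-1/2}e^{-t}H(t,y)\,e^{-(1-d)(y-2t)^2/4dt}.$$
Hence
$$e^{-tL}f\le d^{-1/2}e^{-t}H(t)*f\quad\text{for }f\ge0. \tag{2.4}$$

The Dirichlet kernel $\Gamma(t,x,y)=H(t,x-y)-H(t,x+y)$ is odd in $x$ and in $y$. For $x,y\ge0$,
$$\frac{xy\,e^{-(x^2+y^2)/4t}}{\sqrt{4\pi}\,t^{3/2}}\le\Gamma\le\frac{xy}{\sqrt{4\pi}\,t^{3/2}},\qquad \Gamma\le t^{-1/2},\qquad\int_0^\infty\Gamma\,dt=\min\{x,y\}. \tag{2.5}$$
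If $f$ is bounded and $f_t\le f_{xx}+F$ on $x>0$, then
$$f(t,x)\le\int_0^\infty\!\Gamma(t,x,y)f(0,y)\,dy+\int_0^t\!\!\int_0^\infty\!\Gamma(t-s,x,y)F(s,y)\,dy\,ds+\int_0^t\!\Gamma_y(t-s,x,0)f(s,0)\,ds. \tag{2.6}$$
Here $s\mapsto\Gamma_y(s,x,0)$ is a probability density bounded by $xs^{-3/2}$.

We also need a subsolution. Let $\omega(y)=(y-1+e^{-y/2})\mathbf 1_{y>0}$ and $\omega_B=\omega(\cdot-B)$. Then $(y-1)_+\le\omega\le y_+$ and $\omega''\ge\frac14e^{-y/2}\mathbf 1_{y>0}$. So for each $C$ and all sufficiently large $B$,
$$\omega_B''\ge Ce^{-2x/3}\omega_B. \tag{2.7}$$

**Lemma 2.1.** *Let $X(t)$ be $2t$ or $m(t)$. Suppose a solution of (1.1) satisfies $I_0(y)+A(t,X(t)+y)\le C\langle y\rangle e^{-y}$ for $t,y\ge0$. Then for some $\kappa\in(\frac23,1)$,*
$$(A+I)(t,X(t)+y)\le Ce^{-\kappa y}\qquad(t\ge0,\ y\in\mathbb R).$$
*Every sequence $t_n\to\infty$ has a subsequence along which $(A,I)(t_n+t,X(t_n)+2t+x)$ converges locally uniformly. The limit is an entire solution in the moving frame, with $A\le1$.*

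*Proof.* Let $f=e^{-\kappa(z-X(t))}$. Then $A\le Cf$, $I_0\le Cf(0,\cdot)$ and $f_t-df_{zz}=(\kappa X'-d\kappa^2)f$.

If $d<1$, choose $\kappa$ with $2\kappa-d\kappa^2>1$. We have $I_t-dI_{zz}\le Cf+\|A(t)\|_\infty I$. Thus $I\le\lambda(t)f$, where
$$\lambda'+(\kappa X'-d\kappa^2-\|A(t)\|_\infty)\lambda=C .$$
By (1.2), $\lambda$ is bounded. If $d=1$, argue in the same way with $(A+I)_t=(A+I)_{zz}+(1+r)A$.

Parabolic estimates give compactness of $A$, and also of $I$ if $d>0$. If $d=0$, then
$$I(t,z)=I_0(z)e^{\int_0^tA(s,z)ds}+\int_0^t[A(r+A)](s,z)\,e^{\int_s^tA(s',z)ds'}\,ds. \tag{2.8}$$
Since $X'\ge\frac12$, we have $A(s,X(t)+y)\le Ce^{-\kappa y-\kappa(t-s)/2}$. Dominated convergence then gives the convergence of $I$. ∎

## 3. Construction of the front

**Proposition 3.1.** *There is a critical front such that $\psi=e^xa$ is positive, convex and increasing, $\psi=x_++O(1)$, and $i$ is decreasing with $i\le C(1+x_+)e^{-x}$. Moreover,*
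$$\bar a:=\max a<\frac\sigma2,\qquad ga\le i\le2-\frac{2+r}{2-d}\,a,\qquad i(-\infty)\ge2-\frac d4,\qquad |a'|\le a\le Ce^{-|x|/5}. \tag{3.1}$$

*Proof.* **Existence.** Let $\Phi\in(0,1)$ be the classical critical FKPP wave, translated so that $\Psi=e^x\Phi=x_++O(1)$. It satisfies $\Psi''=e^{-x}\Psi^2$.

For large $B$, let $\mathcal X=\{\psi\in C(\mathbb R):\omega_B\le\psi\le\Psi\}$. For $\psi\in\mathcal X$ put $a=e^{-x}\psi\le1$ and
$$\chi=\sum_{k\ge0}(Ka)^kK[(r+a)\psi]\quad(d<1),\qquad\chi=\big((1+r)K\psi-\psi\big)_+\quad(d=1).$$
Here $Ka$ denotes the operator $f\mapsto K[af]$. For $d<1$ the series is at most $(1+r)\int_0^\infty e^te^{-tL}\Psi\,dt$. So in both cases $0\le\chi\le C(1+x_+)$, with $C$ independent of $B$.

Let $T\psi$ be the unique solution $f$ of at most linear growth of
$$-f''+(2+e^{-x}\chi)f=2\psi-e^{-x}\psi^2 .$$
The right side is increasing in $\psi\in[0,e^x]$. Therefore $\Psi$ is a supersolution and, by (2.7), $\omega_B$ is a subsolution. Thus $T$ maps $\mathcal X$ into itself. It is continuous and compact for locally uniform convergence, so the Schauder–Tychonoff theorem gives a fixed point $\psi$.

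With $i=e^{-x}\chi$ we have $\psi''=(a+i)\psi$. Hence $\psi$ is positive, convex and increasing. If $d=1$, (2.3) shows that the positive part in the definition of $\chi$ is redundant. In all cases, therefore, $\chi=K[(r+a+i)\psi]$, and $(\psi,\chi)$ is a stationary solution of (2.1).

By (2.3), $i\ge ga$. By (2.2),
$$i(x)=\tfrac12\int\min\{1,e^{2(y-x)/d}\}\,[a(r+a+i)](y)\,dy,$$
which is decreasing in $x$.

**Bounds.** Let $W(x)=(1+r)\int_x^\infty a$. Add the two wave equations and integrate over $(x,\infty)$ to obtain
$$2(a+i)+a'+di'=W. \tag{3.2}$$
Substitute this expression for $a+i$ into $a''+2a'+a=a(a+i)$ and integrate again:
$$a'+2a+\frac{a^2}4+\frac d2\int_x^\infty a|i'|=\frac\sigma4W(4-W). \tag{3.3}$$
Since $a'+a=e^{-x}\psi'\ge0$, we get $W\le4$ and $-a\le a'\le\sigma$. So $a$ is integrable and Lipschitz, and $a(-\infty)=0$. At the maximum of $a$, (3.3) gives $2\bar a<\sigma$.

Identity (3.3) also gives $4-W\ge(1+r)(a'+2a)$. Using (3.2), and then $a'+a\ge0$,
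$$(d\partial_x+2)(2-i)=4-W+a'+2a\ge(2+r)(a'+2a)\ge\frac{2+r}{2-d}(d\partial_x+2)a .$$
For $d=0$ this is the upper bound on $i$. For $d>0$, multiply by $e^{2x/d}$ and integrate from $-\infty$, where $i=O(e^{-x})$.

Now let $x\to-\infty$ in (3.2) and (3.3). With $i_-=i(-\infty)$, we find $W(-\infty)=2i_-$ and
$$\sigma i_-(2-i_-)=\frac d2\int a|i'|\le\frac{d\sigma}4i_- .$$
Thus $i_-\ge2-d/4$.

It follows that $\psi''\ge\frac32\psi$ near $-\infty$. Hence $a\le Ce^{(\sqrt{3/2}-1)x}\le Ce^{x/5}$ there. Finally, $\psi''\le2\psi$ gives $0\le\psi'\le\sqrt2\,\psi$, so $|a'|\le a$. ∎

From now on $(a,i)$ denotes this front, and $(\psi,\chi)=e^x(a,i)$.

## 4. A linear estimate with rough coefficients

For a solution of (2.1), the differences $u=p-\psi$ and $v=j-\chi$ satisfy
$$u_t=u_{xx}-n,\qquad v_t+Lv=ru+n,\qquad n=cu+bv. \tag{4.1}$$
At each point we may choose either
$$(c,b)=(A+a+I,\ a)\qquad\text{or}\qquad(c,b)=(A+a+i,\ A). \tag{4.2}$$
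The linearization about the front is (4.1) with $(c,b)=(2a+i,a)$.

Define $h_0=r/(2-d-2\bar a)$. Then
$$h_0<1+g. \tag{4.3}$$
This is clear for $r=0$. For $r>0$,
$$h_0-g<\frac r{2-d-\sigma}-g=\frac{1-\sigma}{(2-d)(2-d-\sigma)}\le1 .$$

**Proposition 4.1.** *For each $h>h_0$ there are $R,C$ with the following property. Let $u,v$ be bounded continuous solutions of (4.1) on $[0,T]\times\mathbb R$, possibly complex valued, with $n$ bounded. Suppose the real measurable coefficients satisfy*
$$|b(t,x)|\le a(x),\qquad c(t,x)\ge h\,a(x)\mathbf 1_{|x|\le R}.$$
*Then $J(T)=\int e^{-|x|/6}(|u|+|v|)(T,x)\,dx$ satisfies*
$$J(T)\le C(1+T)^{-1/2}\big(\|u_0\|_\infty+\|v_0\|_\infty\big), \tag{4.4}$$
$$J(T)\le C(1+T)^{-3/2}\big(\|\langle x\rangle u_0\|_{L^1}+\|v_0\|_\infty\big). \tag{4.5}$$

*Proof.* **Step 1: stationary weights.** Let $L^*$ be the formal adjoint of $L$, and let $k$ be the decaying fundamental solution of $L^*-2\bar a$. On each half-line, $k$ is a nonnegative multiple of an exponential, and $\int k=1/(2-d-2\bar a)$. Hence
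$$k''+rk=\nu-b_0\delta+b_1\delta',\qquad\nu\ge0,\qquad\int\nu=h_0+b_0,$$
where $\nu$ is an exponentially decaying function. The constants are $(b_0,b_1)=(1/d,0)$ if $d>0$, and $(b_0,b_1)=(\frac{1-\bar a}2,\frac12)$ if $d=0$.

Let $\rho=1/\cosh(\gamma x)$, where $\gamma>0$ is smaller than $\frac16$ and than the decay rates of $k$. Choose $C_1>1$ with $k*(\rho''+r\rho)\le(C_1-1)\rho$. We solve
$$\mathcal H\varphi:=-\varphi''-b_1(a\varphi)'+(h+b_0)a\varphi=\nu*(a\varphi)+C_1\rho. \tag{4.6}$$

Put $P=\exp(-b_1\int_{-\infty}^xa)$, which is bounded above and below. Then $\mathcal H(Pf)=-(Pf')'+(h+b_0)aPf$. This Sturm–Liouville operator has a positive, exponentially decaying potential. It therefore has monotone homogeneous solutions $f_\pm\ge1$ with $f_\pm(\pm\infty)=1$, which grow linearly at the opposite end.

The Green function of $\mathcal H$ is $G(x,y)=\mathrm{const}\cdot P(x)f_-(x\wedge y)f_+(x\vee y)$. It satisfies
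$$C^{-1}\le G(x,y)\le C\min\{\langle x\rangle,\langle y\rangle\},\qquad(h+b_0)\int a(x)G(x,y)\,dx=1 .$$
The identity follows by integrating $\mathcal HG(\cdot,y)=\delta_y$.

The positive map $\varphi\mapsto G[\nu*(a\varphi)]$ thus has norm $(h_0+b_0)/(h+b_0)<1$ on $L^1(a\,dx)$. Its Neumann series gives a solution of (4.6) with $C^{-1}\le\varphi\le C\langle x\rangle$. The right side of (4.6) is then $O(\rho)$, so $\varphi$ is bounded. Also $(\varphi'+b_1a\varphi)'=O(\rho)$, which together with boundedness gives $|\varphi'|\le C\rho$.

Set $\ell=k*(a\varphi+\rho)$. Then $\ell$ is comparable to $\rho$, $|\ell'|\le C\rho$, and
$$(\varphi+\ell)''+r\ell\le ha\varphi-\rho,\qquad L^*\ell\ge a(\varphi+2\ell)+\rho. \tag{4.7}$$

**Step 2: a slowly varying multiplier.** Let $\Theta(t,\xi)$ solve the Dirichlet heat equation on $\xi>0$ with data $\Theta_0=\xi(1+\xi^2)^{-2}$. The function $\Theta_0$ is smooth and odd, and $|\Theta_0''|\le C\Theta_0$ for $\xi\ge0$. Positivity of $\Gamma$ therefore gives $|\Theta_{\xi\xi}|\le C\Theta$.

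The ratio $q=\Theta_\xi/\Theta$ is finite on $(0,\infty)$ and satisfies $q_\xi\le C-q^2$. This Riccati inequality forces $|q|\le C'$ for $\xi\ge1$.

Fix a smooth $\zeta\ge0$ equal to $|x|$ for $|x|\ge1$. For $\epsilon\in(0,1)$ put $\theta(t,x)=\Theta(\epsilon^2t,1+\epsilon\zeta(x))$. With $C$ independent of $\epsilon$,
$$|\theta_t|+|\theta_x|+|\theta_{xx}|\le C\epsilon\theta,\qquad\theta_t=\theta_{xx}\ \text{ for }|x|\ge1. \tag{4.8}$$
For fixed $\epsilon$, the finite first moment of $\Theta_0$ gives
$$\theta(t,x)\le C\langle x\rangle(1+t)^{-3/2},\qquad\int\theta(t,x)\,dx\le C(1+t)^{-1/2}. \tag{4.9}$$
Also $\theta(0,x)\ge C^{-1}\langle x\rangle^{-3}$.

**Step 3: duality.** Kato's inequality gives
$$|u|_t\le|u|_{xx}-c|u|+a|v|,\qquad|v|_t+L|v|\le(r+c)|u|+a|v| .$$
Use these inequalities to differentiate
$$\mathcal E(t)=\int\theta(T-t,x)\big[(\varphi+\ell)|u|+\ell|v|\big]dx .$$
After integration by parts, the coefficient of $|u|$ is
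$$\theta\big[(\varphi+\ell)''+r\ell-c\varphi\big]+(\theta_{xx}-\theta_t)(\varphi+\ell)+2\theta_x(\varphi+\ell)' .$$
By (4.7) and (4.8), this is at most $\theta\big[-\rho+ha\varphi\mathbf 1_{|x|>R}+C\epsilon\rho\big]$. The coefficient of $|v|$ is
$$-\theta_t\ell-L^*(\theta\ell)+\theta a(\varphi+2\ell)\le\theta[-\rho+C\epsilon\rho].$$
Since $a/\rho\to0$ at $\pm\infty$, both coefficients are nonpositive for large $R$ and small $\epsilon$. Thus $\mathcal E(T)\le\mathcal E(0)$. As $J(T)\le C\mathcal E(T)$, the claims follow from (4.9). ∎

## 5. The Liouville theorem

Call a nonnegative solution of (2.1), defined for all $(t,x)\in\mathbb R^2$, *admissible* if for some $C$ and some $\kappa\in(0,1)$,
$$A\le1,\qquad|p-x_+|\le C,\qquad I\le Ce^{-\kappa x}.$$
The front $(a,i)$ is admissible.

**Theorem 5.1.** *The front $(a,i)$ is the only admissible solution.*

*Proof.* For an admissible solution, $(A+I)p$ is bounded. Also $j\le Ce^{(1-\kappa)x}$, and $e^{-sL}e^{(1-\kappa)x}\to0$ as $s\to\infty$. Hence
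$$j(t)=\int_0^\infty e^{-sL}\big[(r+A+I)p\big](t-s)\,ds. \tag{5.1}$$
In particular $p-\psi$, $j-\chi$ and the function $n$ in (4.1) are bounded.

The functions $p$ and $j$ are locally Hölder continuous, uniformly in $t$. This follows from parabolic estimates and, if $d=0$, from (2.8) started at time $-\infty$. So $p$ is a classical solution.

Put $d_*=\max\{d,\frac23\}$. We distinguish two regimes.

### 5.1. The case $\sigma>d_*/2$

The convex function $s\mapsto1/s+2s$ is at most $5-2d_*$ at $s=1$. The same holds at $s=d_*/2$, because $(3d_*-2)(d_*-1)\le0$. Hence $1/\sigma+2\sigma\le5-2d$. This says that $r\le2(2-d-\sigma)$, and so $h_0<2$.

In (4.2), make the first choice where $A\ge a$ and the second where $A<a$. Then $0\le b\le a$. Since $i\ge ga$, we also have $c\ge ha$ with $h=\min\{2,1+g\}$. By (4.3), $h>h_0$.

Apply (4.4) on $[t-T,t]$ and let $T\to\infty$. This gives $(p,j)=(\psi,\chi)$.

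### 5.2. The case $\sigma\le d_*/2$

**Step 1: envelopes.** Define the continuous functions of $x$
$$p_+=\max\{\psi,\sup_tp\},\qquad j_+=\max\{\chi,\sup_tj\},\qquad p_\flat=\min\{\psi,\inf_tp\}.$$
Let $p_-$ be the largest convex minorant of $p_\flat$. Since $(x-C)_+\le p_-\le\psi$, it is nonnegative and nondecreasing. Put $A_\pm=e^{-x}p_\pm$ and
$$j_-=\sum_{k\ge0}(KA_-)^kK[(r+A_-)p_-],\qquad I_\pm=e^{-x}j_\pm .$$
By (5.1) and induction, every partial sum is at most $j(t,\cdot)$ and at most $\chi$. So the series converges, $j_-\le\min\{j,\chi\}$, and $j_-=K[(r+A_-+I_-)p_-]$. By (2.3) and (3.1),
$$gA_-\le I_-\le i,\qquad A_-\le a<\sigma/2,\qquad A_+\le1. \tag{5.2}$$

We claim that, in the sense of distributions,
$$p_+''\ge(A_++I_-)p_+,\qquad p_-''\le(A_-+I_+)p_-. \tag{5.3}$$
The function $\psi$ and all time translates of $p$ are subsolutions of $f_t=f_{xx}-(e^{-x}f+I_-)f$. They are supersolutions of the same equation with $I_+$ in place of $I_-$. A continuous supremum of subsolutions is a viscosity subsolution, and likewise for infima of supersolutions [6, Lemma 4.2]. This gives the first inequality, and the second for $p_\flat$, in the viscosity sense.

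At a point where $p_-=p_\flat$, a test function touching $p_-$ from below also touches $p_\flat$ from below. Near any other point, $p_-$ is affine. So the second inequality holds for $p_-$ too. Finally, the right sides in (5.3) are continuous, so the viscosity and distributional inequalities are equivalent.

**Step 2: inequalities for the oscillations.** Put
$$D=p_+-p_-,\quad E=j_+-j_-,\quad M=\sup D<\infty,\quad h_*=2+g,$$
$$c=A_++A_-+I_-=2A_-+I_-+e^{-x}D .$$
Subtracting the inequalities (5.3), and using (5.2),
$$D''\ge cD-A_-E,\qquad c\ge h_*A_-+e^{-x}D. \tag{5.4}$$

In the rest of this step, $(p,j)$ denotes either the given solution or the front. Let $u=p-p_-\in[0,D]$ and $n=(A+I)p-(A_-+I_-)p_-$. Then $n$ is bounded, and
$$0\le n\le cD+A_+E,\qquad j-j_-=\int_0^\infty e^{-sL}(ru+n)(t-s)\,ds .$$
Consequently $\|E\|:=\sup E$ is finite, and
$$E\le K\big[(r+c)D+A_+E\big]. \tag{5.5}$$

There is a second bound when $d>0$. By (5.3), $u_t-u_{xx}\le A_-E-n$. Hence
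$$(\partial_t-\partial_x^2+1)u\le M+\tfrac\sigma2\|E\|-n .$$
Since $u$ is bounded and nonnegative for all times, Duhamel's formula gives
$$\int_0^\infty e^{-s}H(s)*n(t-s)\,ds\le M+\tfrac\sigma2\|E\| .$$
Now (2.4) yields
$$\|E\|\le gM+d^{-1/2}\Big(M+\frac\sigma2\|E\|\Big). \tag{5.6}$$

**Step 3: the key bound.** We show that
$$E\le h_*M+\frac2\sigma M^2e^{-x}. \tag{5.7}$$
We use the identity
$$\frac\sigma2h_*=\sigma+\frac{1-\sigma}{2(2-d)}, \tag{5.8}$$
whose right side is increasing in both $\sigma$ and $d$.

*First suppose that $d\ge\frac23$, so $\sigma\le d/2$.* By (5.8),
$$1+\frac\sigma2h_*\le\frac54+\frac d2\le2\sqrt d .$$
The last inequality holds at $d=\frac23$ and $d=1$, hence between them by concavity. So (5.6) gives
$$\|E\|-h_*M\le\frac\sigma{2\sqrt d}\big(\|E\|-h_*M\big).$$
Since $\sigma<2\sqrt d$, we get $\|E\|\le h_*M$, which implies (5.7).

*Now suppose that $d<\frac23$, so $\sigma\le\frac13$ and $r\ge2$.* By (3.1) and (5.2), $2A_-+I_-\le2a+i\le2$. We first check that
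$$M+\|E\|\le\big(8(1-d)(1+r)-1\big)M=\frac2\sigma\Big(4(1-d)-\frac\sigma2\Big)M. \tag{5.9}$$

- If $d\ge\frac14$, then (5.6) gives $\frac23\|E\|\le(\frac34r+2)M$. Hence $M+\|E\|\le(\frac98r+4)M\le(\frac83r+\frac53)M$, since $r\ge2$.
- If $d<\frac14$, use $c\le3$ and $A_+\le1$ in (5.5) to get $(1-d)\|E\|\le(r+3)M$. Hence $M+\|E\|\le(\frac43r+5)M\le(6r+5)M$.

In both cases (5.9) follows.

Next, insert $c\le2+Me^{-x}$ and $A_+\le\frac\sigma2+Me^{-x}$ into (5.5):
$$E\le K\Big[(r+2)M+M(M+\|E\|)e^{-x}+\frac\sigma2E\Big].$$
Iterate this inequality. Since $E$ is bounded, $(\frac\sigma2K)^kE\to0$, and we obtain
$$E\le\frac{(r+2)M}{2-d-\sigma/2}+\frac{M(M+\|E\|)}{4(1-d)-\sigma/2}\,e^{-x}.$$
By (5.9), the second term is at most $\frac2\sigma M^2e^{-x}$. By (5.8), $\frac\sigma2h_*\le\frac7{12}$, so
$$h_*\Big(2-d-\frac\sigma2\Big)\ge r+\frac83-\frac7{12}>r+2 .$$
Thus the first term is at most $h_*M$. This proves (5.7).

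**Step 4: conclusion.** Suppose $M>0$, and let $f=M-D$. Then $f\ge0$ and $\inf f=0$.

By (5.2) and (5.7), $A_-E\le h_*A_-M+M^2e^{-x}$. So (5.4) gives
$$f''\le h_*A_-(M-D)+e^{-x}(M^2-D^2)\le Vf,\qquad V=h_*A_-+2Me^{-x}.$$
The potential $V$ is positive and decays exponentially at $+\infty$. Hence there is a solution $\eta\ge1$ of $\eta''=V\eta$ with $\eta(+\infty)=1$.

We have $(\eta^2(f/\eta)')'\le0$. Thus $f/\eta$ is a nonnegative concave function of the variable $\int_0^x\eta^{-2}$, which tends to $+\infty$ with $x$. Such a function is nondecreasing.

Since $D\le e^x$, we have $f\ge M/2$ on some half-line $(-\infty,x_0]$. For $x\ge x_0$, monotonicity gives $f\ge f/\eta\ge M/(2\eta(x_0))$. This contradicts $\inf f=0$.

Therefore $M=0$ and $p=\psi$. The equation for $p$ then gives $I=i$. ∎

## 6. Uniqueness and stability

### Proof of Theorem 1

Existence and the bounds are Proposition 3.1.

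Let $(\hat a,\hat i)$ be any critical front. By (1.2), $\hat a\le1$. The function $\hat\psi=e^x\hat a$ is positive, convex and increasing. Its logarithmic derivative $q\ge0$ solves $q'=\hat a+\hat i-q^2$, so $q(+\infty)=0$. Hence $\hat a=O(e^{-3x/4})$.

The identity $d\hat i'+2\hat i=\int_x^\infty\hat a(r+\hat a+\hat i)$ gives the same bound for $\hat i$. Therefore $\hat\psi''=O(e^{-x/2})$, and $\hat\psi=sx_++O(1)$ for some $s>0$. A translate of $(\hat a,\hat i)$ is thus admissible, and Theorem 5.1 gives uniqueness.

For the linearization, $c=2a+i\ge(2+g)a$, so Proposition 4.1 applies. A solution $e^{\lambda t}(u,v)(x)$ with $u,v$ bounded and $\operatorname{Re}\lambda\ge0$ has $J(T)\ge J(0)$. By (4.4) it must vanish. ∎

### Proof of Theorem 2

Use (4.1) with $(c,b)=(A+a+I,a)$. The coefficients are bounded on finite time intervals, so $u$ and $v$ are too. Fix $h=1+g$ and the corresponding $R$ from Proposition 4.1.

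**Step 1: a conditional estimate.** Suppose that
$$A+a+I\ge ha\quad\text{on }[0,T]\times[-R,R]. \tag{6.1}$$
We show that
$$|u|+|v|\le CN\langle x\rangle(1+t)^{-3/2}\quad\text{for }t\le T, \tag{6.2}$$
where $C$ depends only on $d$, $r$ and an upper bound for $\|A_0\|_\infty$.

By (4.5), $J(t)\le CN(1+t)^{-3/2}$. We have $|u|_t\le|u|_{xx}+F$ with $F=a|v|$, and $\int\langle x\rangle F\,dx\le CJ(t)$. Duhamel's formula on the time interval $[(t-1)_+,t]$ gives $|u(t,0)|\le CN(1+t)^{-3/2}$.

Apply (2.6) on each half-line. By (2.5),
$$\Gamma(s,x,y)\le C\langle x\rangle\langle y\rangle s^{-1/2}(1+s)^{-1}.$$
Splitting the time integrals at $t/2$ bounds each of the three terms by $CN\langle x\rangle(1+t)^{-3/2}$. This proves (6.2) for $u$.

If $d<1$, the second form in (4.2) gives
$$|v|_t+L|v|\le\|A(t)\|_\infty|v|+C|u| .$$
Moreover $e^te^{-tL}\langle x\rangle\le Ce^{-(1-d)t/2}\langle x\rangle$. Duhamel's formula and (1.2) now give (6.2) for $v$. If $d=1$, use instead the equation $(u+v)_t+L(u+v)=(1+r)u$.

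**Step 2: small data.** We have $2a+i\ge(h+1)a$. So (6.1) holds as long as $|u|+|v|\le\psi(-R)$ on $[-R,R]$. For small $N$, (6.2) and continuity show that this remains true for all time.

**Step 3: large data.** We have $p_t\le p_{xx}$, $p(t,0)\le C$ and $p(0,x)\le x_++C$. Hence $p\le x_++C$, and Lemma 2.1 applies with $X=2t$.

By that lemma and (2.7), for large $B$ the function $\omega_B$ is a subsolution of the linear equation $f_t=f_{xx}-(A+I)f$. It lies below $p(0,\cdot)$. Therefore $|p-x_+|\le C$ for all $t\ge0$.

Every limit in Lemma 2.1 is thus admissible. By Theorem 5.1, $(A,I)\to(a,i)$ locally uniformly. So the inequality in (6.1) holds for all $t\ge T_0$, for some $T_0$.

The norm $N$ is still finite at time $T_0$, because $|u|_t\le|u|_{xx}+a|v|$ and $v$ is bounded on $[0,T_0]$. Apply Step 1 starting at $T_0$. ∎

### Proof of Corollary 3

The hypotheses of (S) give $N\le C\delta$ and a fixed bound on $\|A_0\|_\infty$. For small $\delta$, Theorem 2 gives the conclusion on any fixed half-line $x\ge-L_1$. It remains to treat $x\le-L_1$.

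Choose $L_0>1$ with $i(-L_0)>\frac32$. For small $\delta$, we have $I\ge\frac32$ on the parabolic boundary of $\{x\le-L_0\}$. Since $I_t\ge dI_{xx}+2I_x$, the same bound holds inside.

There $A_t\le A_{xx}+2A_x-A/2$, so $A\le Ce^{\min\{\mu_0,1/5\}x}$ by comparison. Put $\lambda=4(r+3)/\alpha$. Choose $L_1\ge L_0$, independent of $\delta$, so that $A\le\alpha/2$ and $\lambda a\le\frac14$ for $x\le-L_1$.

By (4.2), on this half-line $y_1=e^{\alpha x}|\tilde A|$ and $y_2=e^{\alpha x}|\tilde I|$ satisfy
$$\partial_ty_1\le y_1''+2(1-\alpha)y_1'-\tfrac12y_1+ay_2,$$
$$\partial_ty_2\le dy_2''+2(1-d\alpha)y_2'-\tfrac\alpha2y_2+(r+3)y_1 .$$
This system is cooperative, and $C\delta(t+6/\alpha)^{-3/2}(1,\lambda)$ is a supersolution. For large $C$ it dominates the initial and boundary values. ∎

## 7. Steep data: proof of Theorem 4(a)

Let $p(t,x)=e^xA(t,x+2t)$ and $\beta(t)=-\frac32\log(1+t)$. Then
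$$p_t=p_{xx}-S,\qquad S=(A+I)p\ge0 .$$
The initial value $p_0$ decays exponentially at both ends. Hence $p\le C(1+t)^{-1/2}$ and $\int p\le C$. Also $p\le Ce^x$.

**Step 1: an upper bound.** Let $\mathcal M=\int(x-\beta)_+p\,dx$ and $\mathcal N=\int_{x>\beta}p\,dx$. Splitting $\mathcal N$ at $x-\beta=(1+t)^{1/4}$ gives $\mathcal N\le C(1+\mathcal M)(1+t)^{-1/4}$. Therefore
$$\mathcal M'\le p(t,\beta)+|\beta'|\mathcal N\le C(1+\mathcal M)(1+t)^{-5/4}.$$
So $\mathcal M$ is bounded, and $\int p\le\mathcal N+Ce^\beta\to0$.

Apply (2.6) on $x>\beta(T)$ for times in $[T/2,T]$. The boundary values are at most $C(1+T)^{-3/2}$. The initial first moment is bounded, because $\beta(T/2)-\beta(T)\le\frac32\log2$. Thus
$$p(T,\beta(T)+y)\le C\langle y\rangle(1+T)^{-3/2}\qquad(y\ge0). \tag{7.1}$$
Note that $(1+T)^{3/2}p(T,\beta(T)+y)=e^yA(T,m(T)+y)$. So Lemma 2.1 applies with $X=m$. Combining it with (7.1) and $p\le Ce^x$, we find $\epsilon>0$ with
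$$S(t,\beta(t)+y)\le C(1+t)^{-3/2}e^{-\epsilon|y|}\qquad(y\in\mathbb R). \tag{7.2}$$

**Step 2: the first moment.** By (7.2),
$$\int p(t,x)\,dx=\int_t^\infty\!\!\int S\,dx\,ds=O(t^{-1/2}).$$
Likewise $\frac d{dt}\int xp=-\int xS$ is integrable in time. So $\int xp\,dx$ converges to a limit $\Lambda$.

We claim that $\Lambda>0$. By Lemma 2.1, $A+I\le C(1+t)^{-3\kappa/2}$ where $x\ge0$. Hence
$$\frac d{dt}\int x_+p\,dx\ge-C(1+t)^{-3\kappa/2}\int x_+p\,dx .$$
Since $3\kappa/2>1$ and $p(1,\cdot)>0$, the integral $\int x_+p$ stays above a positive constant for $t\ge1$. On the other hand, (7.1) and $p\le Ce^x$ give $\int_{x<0}|x|p=O(t^{-3/2}\log^3t)$. This proves the claim.

Define $x_\infty$ by $e^{x_\infty}=\Lambda/\sqrt{4\pi}$.

**Step 3: the leading edge.** Let $\mathfrak m$ be the signed measure $\delta_0(ds)\,p_0(x)dx-S\,ds\,dx$. Fix $y\ge0$ and write $\eta=x-\beta(T)$. Duhamel's formula on the whole line gives
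$$p(T,\beta(T)+y)-p(T,\beta(T)-y)=\int_{s\le T}\Gamma(T-s,y,\eta)\,d\mathfrak m(s,x).$$
Multiply by $(1+T)^{3/2}$. The second term on the left becomes $O(e^{-y})$.

By (2.5) and (7.2), times $s\in(T/2,T]$ contribute at most $C\int|\eta|e^{-\epsilon|\eta|}d\eta$ in absolute value. This bound is independent of $y$ and $T$.

For $s\le T/2$, (2.5) gives
$$\Big|(1+T)^{3/2}\Gamma(T-s,y,\eta)-\frac{y\eta}{\sqrt{4\pi}}\Big|\le C_y\frac{|\eta|(1+s+\eta^2)}T .$$
By (7.2), the integral of this error against $|\mathfrak m|$ is $O(T^{-1/2}\log^3T)$. For the main term, Step 2 gives
$$\int_{s\le T/2}\eta\,d\mathfrak m=\int xp(T/2,x)\,dx-\beta(T)\int p(T/2,x)\,dx\longrightarrow\Lambda .$$
We conclude that, with $C$ independent of $y\ge0$,
$$\limsup_{T\to\infty}\big|e^yA(T,m(T)+y)-e^{x_\infty}y\big|\le C .$$

Every limit in Lemma 2.1 therefore becomes admissible after translation by $x_\infty$. By Theorem 5.1, it equals $(a,i)(x-x_\infty)$. This proves locally uniform convergence in the frame of $m(t)$. The tail bound in Lemma 2.1 makes the convergence uniform on $z\ge m(t)-L_0$. ∎

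## 8. The wake: proof of Theorem 4(b)

Let $i_-=i(-\infty)\ge\frac74$ and $0<\epsilon<\frac1{80}$. Apply part (a) to the solution and to its reflection. For every sufficiently large $L_0$ there is $T$, with $m(T)>L_0$, such that
$$A\le\epsilon,\qquad|I-i_-|\le\epsilon$$
on the lateral boundary of $\Omega=\{t\ge T,\ |z|\le m(t)-L_0\}$.

Outside $\Omega$, $I$ is bounded by Lemma 2.1 and convergence follows from (a). Inside $\Omega$, the front is within $\epsilon$ of $(0,i_-)$ if $L_0$ is large. It remains to compare the solution with $(0,i_-)$ in $\Omega$.

Let $\mathcal B=2e^{(L_0-m(t))/5}\cosh(z/5)$. Then $e^{-2t/5}\le\mathcal B\le2$ in $\Omega$, and $\mathcal B\ge1$ on the lateral boundary. Since $\frac12\le m'\le2$,
$$\mathcal B_t-\mathcal B_{zz}+\tfrac12\mathcal B\ge0,\qquad\mathcal B_t-d\mathcal B_{zz}\le-\tfrac1{10}\mathcal B. \tag{8.1}$$

**The case $d>0$.** Let $Q=H(d(t-T))*\mathbf 1_{[-m(T),m(T)]}$, which tends to $0$ uniformly. Since $I_t\ge dI_{zz}$, we have $I\ge i_--\epsilon-2Q$ in $\Omega$. In particular $I\ge\frac32$ there at large times.

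By (8.1), it follows that $A\le\epsilon\mathcal B+Ce^{-t/2}\le2\epsilon\mathcal B$ at large times. Then
$$I_t-dI_{zz}\le2\epsilon\mathcal B\,(I+r+1).$$
By (8.1), $C(1-20\epsilon\mathcal B)$ is a supersolution for $I+r+1$, and it is at least $C/2$. Hence $I$ is bounded.

Put $C_2=2(\sup I+r+1)$, which does not depend on $\epsilon$. At large times, $I+10C_2\epsilon\mathcal B$ is a subsolution of $f_t=df_{zz}$ in $\Omega$. Comparison as above gives $I\le i_-+\epsilon+20C_2\epsilon+o(1)$, uniformly in $\Omega$ as $t\to\infty$. Since $\epsilon$ is arbitrary, the claims follow.

**The case $d=0$.** Here $i_-=2$, and $I$ increases in time. We first show that $\int_0^\infty A(t,z)\,dt$ is locally bounded in $z$.

Let $W(t,z)=\int_1^tA(s,z)\,ds$. Then
$$W_{zz}+(1+r)W=(A+I)(t)-(A+I)(1),\qquad I(t)\ge I(1)e^W,$$
and $I(1,\cdot)$ is positive and continuous. On any interval $|z|\le\lambda$ we therefore have $W_{zz}\ge W^2-C$, uniformly in $t$. Comparison with $C'(\lambda^2-z^2)^{-2}$, for large $C'$, proves the local bound. By (2.8), $I$ is locally bounded in $z$, uniformly in $t$. In particular $I_\infty$ is finite.

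Let $Z=m(T)-L_0$. A point with $|z|\ge Z$ enters $\Omega$ through the lateral boundary at some time $t_z$. Afterwards $I(t,z)\ge2-\epsilon$. Thus in $\Omega$,
$$A_t\le A_{zz}-\tfrac12A+F,\qquad F=\tfrac32A\,\mathbf 1_{|z|\le Z}.$$
Hence $A\le\epsilon\mathcal B+Q$, where now $Q$ solves $Q_t=Q_{zz}-\frac12Q+F$ on the whole line, with $Q(T)=A(T)\mathbf 1_{|z|\le Z}$.

The source $F$ is bounded, integrable in $(t,z)$ and compactly supported in $z$. Consequently
$$\|Q(t)\|_\infty\to0,\qquad\int_T^\infty Q(t,z)\,dt\le Ce^{-|z|/\sqrt2}.$$
The first statement gives the uniform convergence of $A$. The second, together with (8.1), gives
$$\int_{t_z}^\infty A(t,z)\,dt\le20\epsilon+Ce^{-|z|/\sqrt2}.$$

Finally, $Y=I+r+\sup A$ satisfies $Y_t\le AY$, and $|I(t_z,z)-2|\le\epsilon$. So $I$ is bounded, and
$$\limsup_{|z|\to\infty}|I_\infty(z)-2|\le C''\epsilon,$$
with $C''$ independent of $\epsilon$. Letting $\epsilon\to0$ completes the proof. ∎
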